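\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\li}{\operatorname{li}}
\newcommand{\Corr}{\operatorname{Corr}}

\begin{document}

\title{Correlations of prime counting error terms without linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis (RH) and the linear independence of the positive ordinates of the zeros of $\zeta(s)$ (LI), Bhattacharya, Martin, and Simpson found the joint distribution of the error terms in the prime number theorem and in Mertens's theorems. They deduced that $\psi(x)-x$ and $\sum_{n\le x}\Lambda(n)/n-(\log x-C_0)$ agree in sign with logarithmic density about $0.9865$.

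We show that RH alone gives agreement with lower logarithmic density greater than $\frac23$. If in addition the first $n$ ordinates satisfy no integer relation with coefficients bounded by $n$, then all of their densities are correct to within $O(n^{-1/2}\log^{3/2}n)$. Their exact joint distribution, however, is equivalent under RH to LI. Finally, with no hypothesis at all, the correlation coefficient of the two normalized error terms eventually exceeds $0.9991$.
\end{abstract}

\maketitle

\section{Introduction}

Most quantitative results on prime number races rest on two hypotheses. The Riemann hypothesis (RH) implies that normalized error terms such as $(\psi(x)-x)/\sqrt x$ have limiting logarithmic distributions. The hypothesis LI, that the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over the rationals, then identifies these distributions. This is how Rubinstein and Sarnak~\cite{RS} treated the race between $\pi(x)$ and $\li(x)$, and how Lamzouri~\cite{Lam} treated the Mertens product.

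Bhattacharya, Martin, and Simpson~\cite{BMS} asked how such races are correlated. Under RH and LI, they determined the joint distribution of nine error terms and the densities of the sets on which two of them have prescribed signs. The same hypotheses underlie the related density theorems of Mehdi-Nezhad and Rahimi~\cite{MR}.

Much less is known without LI. Kaczorowski~\cite{Kac} showed under RH that $\psi(x)-x$ takes each sign on a set of positive lower density. Martin and Ng~\cite{MN} and Devin~\cite{Dev} proved that densities exist when certain ordinates lie outside the rational span of all the others, a condition that still involves infinitely many zeros. In the other direction, Bailleul, Hayani, and Untrau~\cite{BHU} obtained rates of convergence from an effective strengthening of LI.

Our aim is to find out how much of the correlation discovered in~\cite{BMS} survives when its hypotheses are removed. For the races of $\psi(x)$ against $x$ and of $\sum_{n\le x}\Lambda(n)/n$ against $\log x-C_0$, where $C_0$ is Euler's constant, we prove:
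\begin{itemize}
\item under RH alone, the two errors agree in sign more than two thirds of the time, and disagree a positive proportion of the time;
\item unconditionally, their correlation coefficient eventually exceeds $0.9991$;
\item if RH is false, it eventually exceeds $1-10^{-22}$.
\end{itemize}

\subsection{Preliminaries}

We keep the terminology of~\cite{BMS}.

\begin{definition}
The \emph{standard functions} are $\psi$, $\theta$, $\pi$, and $\Pi(x)=\sum_{p^k\le x}1/k$. The \emph{reciprocal functions} are
\[
\psi_r(x)=\sum_{n\le x}\frac{\Lambda(n)}n,\quad
\theta_r(x)=\sum_{p\le x}\frac{\log p}p,\quad
\Pi_r(x)=\sum_{p^k\le x}\frac1{kp^k},\quad
\pi_r(x)=\sum_{p\le x}\frac1p,
\]
and $\pi_\ell(x)=-\sum_{p\le x}\log(1-1/p)$. The \emph{normalized error term} $E^f(x)$ is $f(x)$ minus the main term below, multiplied by the factor below. The last column gives the \emph{bias} $\beta_f$.
\[
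\begin{array}{c|c|c|c}
f&\text{main term}&\text{factor}&\beta_f\\ \hline
\psi,\ \theta&x&x^{-1/2}&0,\ -1\\
\Pi,\ \pi&\li(x)&x^{-1/2}\log x&0,\ -1\\
\psi_r,\ \theta_r&\log x+c_f&x^{1/2}&0,\ 1\\
\Pi_r,\ \pi_r,\ \pi_\ell&\log\log x+c_f&x^{1/2}\log x&0,\ 1,\ 1
\end{array}
\]
Here $c_f$ is the constant that makes the difference tend to $0$; in particular $c_{\psi_r}=-C_0$.
\end{definition}

Let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the zeros of $\zeta(s)$, repeated according to multiplicity; LI refers to this list. Under RH we write $\rho_j=\frac12+i\gamma_j$, and $m_j$ for the multiplicity of $\rho_j$. We set $w=2+C_0-\log4\pi=0.0461914\ldots$, and $\T$ is the unit circle.

\begin{definition}
Assume RH. For $\omega\in\T^{\mathbb N}$, consider the $\R^2$-valued series
\[
\Phi(\omega)=-\sum_{j=1}^\infty\Bigl(2\Re\frac{\omega_j}{\rho_j},\ 2\Re\frac{\omega_j}{\rho_j-1}\Bigr).
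\]
Let $\mu_2$ be the distribution of $\Phi(Z)$ when the $Z_j$ are independent and uniform on $\T$.
\end{definition}

\begin{definition}\label{signsets}
A \emph{sign set} $P$ consists of the $x\ge2$ satisfying one of the following conditions:
\begin{enumerate}
\item[(i)] $0<E^f<E^g$, or $E^f<0<E^g$, or $E^f<E^g<0$, where $\beta_f<\beta_g$;
\item[(ii)] $E^f,E^g>0$, or $E^f,E^g<0$, where $\beta_f=\beta_g$ and the two functions are both standard or both reciprocal;
\item[(iii)] one of the six strict orderings of $0,E^f,E^g$, where $f$ is standard, $g$ is reciprocal, and $\beta_f=\beta_g=0$.
\end{enumerate}
Replacing each $E^f$ by $u+\beta_f$ if $f$ is standard, and by $v+\beta_f$ if $f$ is reciprocal, defines an open region $\Omega_P$ of the $(u,v)$-plane. We write $\underline\delta(P)$ and $\overline\delta(P)$ for the lower and upper limits of $Y^{-1}\int_{P\cap[2,e^Y]}dx/x$ as $Y\to\infty$.
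\end{definition}

The main results of~\cite{BMS} assume RH and LI. Theorems 1.12--1.14 there say that every sign set $P$ has logarithmic density $\mu_2(\Omega_P)$. In case (iii) this is $\eta_2/2$ when $0$ lies in the middle and $(1-\eta_2)/4$ otherwise, where $\eta_2\approx0.01355$. Theorem 1.17 there says that $(E^f-\beta_f,E^g-\beta_g)$ has limiting logarithmic distribution $\mu_2$ when $f$ is standard and $g$ is reciprocal.

\begin{definition}
The ordinates $\gamma_1,\dots,\gamma_n$ are \emph{$N$-independent} if $\sum_{j\le n}k_j\gamma_j\ne0$ for all integers $k_j$, not all zero, with $|k_j|\le N$.
\end{definition}

This finite substitute for LI comes from the theory of oscillation theorems~\cite{AS}. Best and Trudgian~\cite[Appendix A]{BT} verified that $\gamma_1,\dots,\gamma_{500}$ are $(5\cdot10^5)$-independent.

\subsection{Main results}

Our first theorem dispenses with LI.

\begin{theorem}\label{RH only}
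Assume RH.
\begin{enumerate}
\item[(a)] Every sign set has positive lower logarithmic density.
\item[(b)] If $f$ is standard, $g$ is reciprocal, and $\beta_f=\beta_g=0$, then
\[
\underline\delta(E^f>0\text{ and }E^g>0)>\tfrac13,\qquad
\underline\delta(E^f<0\text{ and }E^g<0)>\tfrac13 .
\]
\end{enumerate}
\end{theorem}

In particular, RH implies that each of $\psi(x)>x$ and $\psi(x)<x$ holds with lower logarithmic density greater than $\frac13$. The next theorem replaces LI by a finite condition. Letting $n\to\infty$ in it recovers \cite[Theorems 1.12--1.14]{BMS}.

\begin{theorem}\label{finite}
Assume RH, let $n\ge2$, and suppose that $\gamma_1,\dots,\gamma_n$ are $n$-independent. Then for every sign set $P$, both $\underline\delta(P)$ and $\overline\delta(P)$ equal
\[
\mu_2(\Omega_P)+O\bigl(n^{-1/2}\log^{3/2}n\bigr),
\]
with an absolute implied constant.
\end{theorem}

For the exact joint distribution, no weakening of LI is possible.

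\begin{theorem}\label{converse}
Assume RH, and let $f$ be standard and $g$ reciprocal.
\begin{enumerate}
\item[(a)] The limiting logarithmic distribution of $(E^f-\beta_f,E^g-\beta_g)$ is $\mu_2$ if and only if LI holds.
\item[(b)] The upper limit of $E^g-E^f-(\beta_g-\beta_f)$ is $w$. Its lower limit is $-w$ if and only if $\sum k_j$ is even in every finite integer relation $\sum k_j\gamma_j=0$.
\end{enumerate}
\end{theorem}

Finally we remove RH as well. Put
\[
\langle f,g\rangle_Y=\int_2^{e^Y}\bigl(E^f(x)-\beta_f\bigr)\bigl(E^g(x)-\beta_g\bigr)\frac{dx}x,\qquad
\Corr_Y(f,g)=\frac{\langle f,g\rangle_Y}{\sqrt{\langle f,f\rangle_Y\langle g,g\rangle_Y}}.
\]

\begin{theorem}\label{unconditional}
Let $f$ be standard and $g$ reciprocal. Unconditionally, $\Corr_Y(f,g)>0.9991$ for all large $Y$. More precisely:
\begin{enumerate}
\item[(a)] if RH is true, then $\lim_{Y\to\infty}\Corr_Y(f,g)=0.99919\ldots$;
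\item[(b)] if RH is false, then $\liminf_{Y\to\infty}\Corr_Y(f,g)>1-10^{-22}$.
\end{enumerate}
\end{theorem}

By the Cauchy--Schwarz inequality, the $x$ at which $E^\psi$ and $E^{\psi_r}$ agree in sign therefore contribute a proportion at least $\frac12(1+\Corr_Y(\psi,\psi_r))>0.9995$ of $\int_2^{e^Y}|E^\psi E^{\psi_r}|\,dx/x$ for all large $Y$, unconditionally.

\begin{remark}
We do not prove that the densities of the sign sets exist under RH alone, and $\frac23$ falls well short of the expected $0.9865$. Without RH we obtain only the weighted statement just given. The numerical constants in Theorems~\ref{RH only}(b) and~\ref{unconditional} rely on the published computations in~\cite{BT,BPT,PT}.
\end{remark}

Section~\ref{explicit} describes the joint distribution without LI and proves Theorems~\ref{RH only}(a) and~\ref{converse}. Section~\ref{mellin} proves Theorem~\ref{unconditional}, using a Blaschke product to cancel any zeros off the critical line. Section~\ref{fourier} shows that the high zeros, whatever relations they satisfy, are too few to correlate strongly with an oscillating function of the low zeros. This gives Theorem~\ref{finite}, and an explicit argument of the same kind in Section~\ref{calc} gives Theorem~\ref{RH only}(b).

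\section{Explicit formulas and the joint distribution}\label{explicit}

We first record some facts about the zeros. Those with $0<\gamma\le H=3\cdot10^{12}$ are simple and on the critical line~\cite{PT}. By \cite[Corollary 1 and Lemma 2]{BPT}, the zero-counting function differs from $\frac T{2\pi}\log\frac T{2\pi e}+\frac78$ by at most $0.28\log T$ for $T\ge2\pi$, and for $a>1$ and $T\ge2\pi e$,
\begin{equation}\label{lehman}
\biggl|\sum_{\gamma_j>T}\gamma_j^{-a}-\frac{T^{1-a}}{2\pi(a-1)}\Bigl(\log\frac T{2\pi}+\frac1{a-1}\Bigr)\biggr|\le\frac{0.28(2\log T+1/a)}{T^a}.
\end{equation}
Under RH, we have \cite[Lemmas 2.2 and 6.18]{BMS}
\begin{equation}\label{constants}
\sum_j\frac2{|\rho_j|^2}=w,\qquad
\sum_j\frac{\gamma_j^2}{|\rho_j|^4}=0.0230864\ldots,\qquad
\sum_j\frac1{|\rho_j|^4}=3.71006\ldots\cdot10^{-5}.
\end{equation}
Since $m_j\le0.56\log\gamma_j\le\gamma_j^{1/8}$ when $\gamma_j>H$, the bound \eqref{lehman} gives
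\begin{equation}\label{mult}
\sum_j(m_j-1)\gamma_j^{-2}<10^{-10}.
\end{equation}

For $t\ge0$ put $F(t)=E^\psi(e^t)$ and $G(t)=E^{\psi_r}(e^t)$. Unconditionally, the prime number theorem gives $F(t),G(t)\ll e^{t/2-c\sqrt t}$ for some $c>0$, and partial summation gives
\begin{equation}\label{FG}
G(t)=F(t)-\int_0^\infty F(t+y)e^{-y/2}\,dy .
\end{equation}

Assume RH for the rest of this section. By \cite[Theorem 1.4(a)]{BMS},
\begin{equation}\label{reduce}
E^f(e^t)-\beta_f=\begin{cases}F(t)+o(1)&\text{if $f$ is standard},\\ G(t)+o(1)&\text{if $f$ is reciprocal}.\end{cases}
\end{equation}
Let $\K$ be the closure of $\{(e^{i\gamma_jt})_j:t\in\R\}$ in $\T^{\mathbb N}$, and let $W$ be a Haar-distributed point of this compact group. If $\lambda=\sum k_j\gamma_j$ is a finite integer combination, then $W[\lambda]=\prod W_j^{k_j}$ depends only on $\lambda$, and $\Ex W[\lambda]=0$ unless $\lambda=0$. Consequently
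\begin{equation}\label{variance}
\Ex\Bigl(\sum_j\Re(b_jW_j)\Bigr)^2\le\frac12\sum_jm_j|b_j|^2,
\end{equation}
with equality if $b_j$ depends only on $\gamma_j$. Thus $\Phi(W)$ converges in mean square; let $\nu$ be its distribution. We have $\Phi(W)=(U-D/2,\,U+D/2)$, where
\begin{equation}\label{UD}
U=\sum_j\Re(ir_jW_j),\qquad r_j=\frac{2\gamma_j}{|\rho_j|^2},\qquad D=\sum_j\frac{2\Re W_j}{|\rho_j|^2}.
\end{equation}
Conjugating $W$ negates $U$ and fixes $D$, so $\nu$ is invariant under $(u,v)\mapsto(-v,-u)$.

Write $\Phi_\omega(t)=\Phi((\omega_je^{i\gamma_jt})_j)$. The sum of $|\gamma\gamma'|^{-1}(1+|\gamma-\gamma'|)^{-1}$ over all pairs of ordinates converges \cite[proof of Theorem 13.5]{MV}. Hence the series $\Phi_\omega$ converges in $L^2[a,a+1]$, uniformly in $a$ and $\omega$. For $x=e^t>1$ not a prime power, von Mangoldt's explicit formula and its integral in \eqref{FG} give
\begin{equation}\label{exact}
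\Phi_{\mathbf 1}(t)=\biggl(F(t)+\frac{\log2\pi+\frac12\log(1-x^{-2})}{\sqrt x},\ \ G(t)+\sqrt x\Bigl(\frac1x-\frac12\log\frac{x+1}{x-1}\Bigr)\biggr).
\end{equation}
The following lemma is standard (compare~\cite{RS,ANS}).

\begin{lemma}\label{limit}
If $f$ is standard and $g$ reciprocal, then $(E^f-\beta_f,E^g-\beta_g)$ has limiting logarithmic distribution $\nu$, and its second moments converge to those of $\nu$. Every sign set satisfies
\[
\nu(\Omega_P)\le\underline\delta(P)\le\overline\delta(P)\le\nu(\overline{\Omega_P}).
\]
\end{lemma}

\begin{proof}
By the Kronecker--Weyl theorem, each partial sum of $\Phi_{\mathbf1}(t)$ has the limiting distribution and moments of the corresponding partial sum of $\Phi(W)$. The uniform convergence in $L^2$ lets us pass to the full series, and \eqref{reduce} and \eqref{exact} give the first assertion. The second follows from \eqref{reduce} and the portmanteau theorem.
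\end{proof}

The idea of transferring information from small $x$ by almost periodicity, used next, is Kaczorowski's~\cite{Kac}.

\begin{proof}[Proof of Theorem~\ref{RH only}(a)]
Suppose that an open set $\Omega$ contains $\Phi_{\mathbf1}(t_0)$, where $0<|t_0|<\log2$. Choose a Lipschitz function $0\le\phi\le1_\Omega$ that is positive at this point. The map $\omega\mapsto\int_{-1}^1\phi(\Phi_\omega(t))\,dt$ is continuous on $\K$. It is positive at $\omega=\mathbf1$, since $\Phi_{\mathbf1}$ is continuous at $t_0$, and its Haar integral is $2\int\phi\,d\nu$. Therefore $\nu(\Omega)>0$. By Lemma~\ref{limit}, it suffices to find such a point in each $\Omega_P$.

For $1<x<2$ we have $\psi(x)=\psi_r(x)=0$, so $(u,v)=\Phi_{\mathbf1}(\log x)$ is given by elementary functions in \eqref{exact}. As $x\to1^+$, both coordinates tend to $-\infty$ while $v-u\to w$. To three decimal places,
\[
\begin{array}{c|ccc}
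x&1.15&7/6&1.59\\ \hline
(u,v)&(-0.017,-0.026)&(0.007,-0.002)&(-0.003,0.003).
\end{array}
\]
Replacing $t$ by $-t$ also gives the reflected points $(-v,-u)$. Together these points realize all six orderings in Definition~\ref{signsets}(iii). Every region $E^f<0<E^g$ in (i) contains the point with $x=1.15$ or its reflection. The remaining regions in (i) and (ii) contain the points with $x$ near $1$ or their reflections.
\end{proof}

The next proof uses the positivity of the coefficients of $D$, a device that de la Bret\`eche and Fiorilli~\cite{BF} used to bound moments from below.

\begin{proof}[Proof of Theorem~\ref{converse}]
If LI holds, then $\K=\T^{\mathbb N}$ and $\nu=\mu_2$. In general, absolute convergence gives
\[
\Ex D^\ell=\sum_{\pm\gamma_{j_1}\pm\dots\pm\gamma_{j_\ell}=0}|\rho_{j_1}\cdots\rho_{j_\ell}|^{-2},
\]
summed over indices and signs. The moment $\int(v-u)^\ell\,d\mu_2$ is the part of this sum in which each index occurs equally often with each sign. A nontrivial relation $\sum k_j\gamma_j=0$ supplies a further positive term when $\ell=\sum|k_j|$, and then $\nu\ne\mu_2$. This proves (a).

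Regard $D$ as a continuous function on $\K$. At $x=e^t$, the quantity in (b) is $D((e^{i\gamma_jt})_j)+o(1)$. Every forward half of this orbit is dense in $\K$, so the upper and lower limits are $\max_\K D$ and $\min_\K D$. The maximum is $D(\mathbf1)=w$. The minimum is $-w$ exactly when $(-1,-1,\dots)\in\K$, which by Kronecker's theorem is the stated parity condition.
\end{proof}

\section{Mellin transforms and unconditional correlations}\label{mellin}

\subsection{Preliminaries}

We write Mellin transforms in the variable $t=\log x$. For a function $\phi$ on $[0,\infty)$ with $e^{-ct}\phi\in L^2$ for some $c>0$, put
\[
\hat\phi(z)=\int_0^\infty\phi(t)e^{-zt}\,dt,\qquad\|\phi\|_Y^2=\int_0^Y|\phi(t)|^2\,dt .
\]
Call $\phi$ \emph{small} if $\|\phi\|_Y\ll_\ep e^{\ep Y}$ for every $\ep>0$. By the Paley--Wiener theorem, $\phi$ is small if $\hat\phi$ continues analytically to $\Re z>0$ and, for every $\ep>0$,
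\begin{equation}\label{small}
\hat\phi(z)\ll_\ep(1+|z|)^{-2/3}\qquad(\Re z\ge\ep).
\end{equation}

\begin{lemma}\label{causal}
If $M$ is bounded and analytic for $\Re z>0$, then $M\hat\phi$ is the transform of a function $T_M\phi$, and $\|T_M\phi\|_Y\le\|M\|_\infty\|\phi\|_Y$ for every $Y$.
\end{lemma}

\begin{proof}
Existence follows from the Paley--Wiener theorem in $\Re z>c$. Write $\phi=\phi_1+\phi_2$ with $\phi_1=\phi1_{[0,Y]}$. Since $M\hat\phi_2$ is $e^{-Yz}$ times a function in the Hardy space $H^2(\Re z>c)$, the function $T_M\phi_2$ vanishes on $[0,Y]$. Now apply Plancherel's theorem to $T_M\phi_1$.
\end{proof}

\subsection{Zeros off the critical line}

In this subsection, suppose that RH is false. Let $\mathcal Z$ be the set of distinct numbers $\rho-\frac12$ with $\zeta(\rho)=0$ and $\Re\rho>\frac12$, and define the Blaschke product
\[
B(z)=\prod_{\alpha\in\mathcal Z}\frac{z-\alpha}{z+\bar\alpha},
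\]
with conjugate values of $\alpha$ taken together. Then $B(0)=1$, and $|B(z)|\le1$ for $\Re z\ge0$. Such products occur in the work of Balazard, Saias, and Yor~\cite{BSY} and, in connection with causality, of Burnol~\cite{Bur}. The functional equation and \eqref{lehman} give
\[
\sigma:=\sum_{\alpha\in\mathcal Z,\ \Im\alpha>0}(\Im\alpha)^{-2}\le\frac12\sum_{\gamma_j>H}\gamma_j^{-2}<10^{-12}.
\]

\begin{lemma}\label{multiplier}
For $a\ge\frac12$, put $M_a(z)=(1-B(z)/B(a))/(a-z)$. Then
\[
e^{-2a\sigma}\le B(a)\le1,\qquad\|M_a\|_\infty\le4e^{2a\sigma},\qquad\|M_{1/2}\|_\infty\le6\cdot10^{-12}.
\]
\end{lemma}

\begin{proof}
The pair $\alpha,\bar\alpha$ contributes to $1/B(a)$ the factor $1+4a\Re\alpha/|a-\alpha|^2\le1+2a/(\Im\alpha)^2$. This proves the first claim. The function $M_a$ is bounded and analytic in the closed half-plane, so it suffices to estimate it at $z=i\xi$, where the second claim is clear. For $|\xi|\le H/2$,
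\[
|B'(i\xi)|\le\sum_{\alpha\in\mathcal Z}\frac{2\Re\alpha}{|i\xi-\alpha|^2}\le5\sigma,
\]
while for $|\xi|>H/2$ we have $|1-B(i\xi)|\le2\le4|\xi|/H$. Hence for all real $\xi$,
\[
|B(\tfrac12)-B(i\xi)|\le10^{-12}(1+5|\xi|)\le\sqrt{29}\cdot10^{-12}\,|\tfrac12-i\xi|,
\]
which proves the third claim.
\end{proof}

Lower bounds of the following kind go back to Pintz and to Stechkin and Popov (see~\cite{BPT}). We include a short proof.

\begin{lemma}\label{growth}
For $\phi\in\{F,G\}$, the function $T_B\phi$ is small. For each $\alpha\in\mathcal Z$ we have $\|\phi\|_Y\gg_\alpha e^{Y\Re\alpha}$ for all large $Y$.
\end{lemma}

\begin{proof}
With $s=z+\frac12$,
\[
\hat F(z)=-\frac1s\frac{\zeta'}\zeta(s)-\frac1{s-1},\qquad
\hat G(z)=-\frac1{s-1}\Bigl(\frac{\zeta'}\zeta(s)+\frac1{s-1}-C_0\Bigr).
\]
The singularities of these functions in $\Re z>0$ are precisely simple poles at the points of $\mathcal Z$. For $\Re s\ge2$ the function $\zeta'/\zeta$ is bounded. For $\frac12\le\Re s\le2$ and $|\Im s|\ge2$, it is a sum of $O(\log|s|)$ terms $1/(s-\rho)$, plus $O(\log|s|)$ \cite[Lemma 12.1]{MV}. When $\Re z\ge\ep$, each term satisfies $|B(z)/(s-\rho)|\le1/\ep$. This is clear if $\Re\rho\le\frac12$, and otherwise follows from $|B(z)/(z-\alpha)|\le1/|z+\bar\alpha|$. Thus $B\hat\phi$ satisfies \eqref{small}.

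Now put $B_\alpha(z)=B(z)(z+\bar\alpha)/(z-\alpha)$, so that $|B_\alpha|\le1$ and $B_\alpha(\alpha)\ne0$. For some $c\ne0$, the function $B_\alpha\hat\phi-c/(z-\alpha)$ is analytic for $\Re z>0$ and satisfies \eqref{small}. So $T_{B_\alpha}\phi-ce^{\alpha t}$ is small, and Lemma~\ref{causal} gives $\|\phi\|_Y\ge\|T_{B_\alpha}\phi\|_Y\gg e^{Y\Re\alpha}$.
\end{proof}

For $a\ge\frac12$ write $\phi_a(t)=\int_0^\infty\phi(t+y)e^{-ay}\,dy$. Although $\|\phi_a\|_Y$ involves values of $\phi$ beyond $Y$, we can bound it by $\|\phi\|_Y$.

\begin{lemma}\label{future}
For $\phi\in\{F,G\}$, uniformly for $a\ge\frac12$ as $Y\to\infty$,
\[
\|\phi_a\|_Y\le\bigl(\|M_a\|_\infty+o(e^{2a\sigma})\bigr)\|\phi\|_Y .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, the transform of $\phi_a$ is $(\hat\phi(z)-\hat\phi(a))/(a-z)$, and likewise with $T_B\phi$ in place of $\phi$. Comparing transforms shows that
\[
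\phi_a=T_{M_a}\phi+B(a)^{-1}(T_B\phi)_a .
\]
Apply Lemma~\ref{causal} to the first term. For $0<\ep<\frac14$, Minkowski's inequality gives
\[
\|(T_B\phi)_a\|_Y\le\int_0^\infty\|T_B\phi\|_{Y+y}\,e^{-y/2}\,dy\ll_\ep e^{\ep Y},
\]
which is $o(\|\phi\|_Y)$ for small $\ep$ by Lemma~\ref{growth}.
\end{proof}

\subsection{The correlation coefficient}

\begin{proof}[Proof of Theorem~\ref{unconditional}]
Suppose that RH holds. By \eqref{variance}, both coordinates of $\Phi(W)$ have mean square $2\sum m_j|\rho_j|^{-2}$, and their difference has mean square $2\sum m_j|\rho_j|^{-4}$. Lemma~\ref{limit}, \eqref{constants}, and \eqref{mult} give
\[
\lim_{Y\to\infty}\Corr_Y(f,g)=1-\frac{\sum m_j|\rho_j|^{-4}}{2\sum m_j|\rho_j|^{-2}}=0.99919\ldots.
\]

Suppose that RH fails. By \eqref{FG} and Lemmas~\ref{multiplier} and~\ref{future},
\begin{equation}\label{close}
\|G-F\|_Y=\|F_{1/2}\|_Y\le(6\cdot10^{-12}+o(1))\|F\|_Y .
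\end{equation}
We claim that, in $L^2[\log2,Y]$, each $E^f(e^t)-\beta_f$ is within $o(\|F\|_Y)$ of $F$ if $f$ is standard, and of $G$ if $f$ is reciprocal. Bounded functions are negligible by Lemma~\ref{growth}. Unconditionally, each $E^f$ differs by a bounded function from one of $E^\psi,E^\Pi,E^{\psi_r},E^{\Pi_r}$ of the same type \cite[Lemmas 3.1--3.3]{BMS}. So only $\Pi$ and $\Pi_r$ need attention.

Partial summation gives
\[
E^\Pi(e^t)-F(t)=t\int_{\log2}^tF(y)e^{-(t-y)/2}\frac{dy}{y^2}+O(te^{-t/2}).
\]
Since $t/y\ll1+t-y$, the first term is bounded by the convolution of $|F(y)|/y$ with an integrable kernel. Its norm is $o(\|F\|_Y)$, because $\|F\|_Y\to\infty$. Similarly, partial summation and the identity $q^{-2}=\int_0^\infty be^{-bq}\,db$ give
\[
G(t)-E^{\Pi_r}(e^t)=t\int_0^\infty\frac{G(t+y)e^{-y/2}}{(t+y)^2}\,dy=\int_0^\infty tbe^{-tb}G_{1/2+b}(t)\,db .
\]
For $t\ge t_0\ge1$ we have $tbe^{-tb}\le e^{-t_0b/2}$. By Minkowski's inequality and Lemmas~\ref{multiplier} and~\ref{future}, the norm of this difference on $[t_0,Y]$ is $O(\|G\|_Y/t_0)$. Its norm on $[\log2,t_0]$ does not depend on $Y$. As $t_0$ is arbitrary, the claim follows.

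By the claim and \eqref{close}, the angle between $E^f(e^t)-\beta_f$ and $E^g(e^t)-\beta_g$ in $L^2[\log2,Y]$ is eventually acute, with sine at most $6\cdot10^{-12}+o(1)$. Its cosine is $\Corr_Y(f,g)$, which proves (b).
\end{proof}

\section{Fourier transforms and densities}\label{fourier}

We assume RH from now on.

\subsection{Independent phases from finitely many relations}

Nonnegative trigonometric kernels are the classical way to exploit $N$-independence~\cite{AS}. We use them to perturb the low phases into exactly independent ones. For $k\in\Z^n$, write $k\cdot\gamma=\sum_{j\le n}k_j\gamma_j$, and let $J_\ell$ denote the Bessel function of order $\ell$.

\begin{lemma}\label{coupling}
Suppose that $\gamma_1,\dots,\gamma_n$ are $N$-independent, with $N\ge2$. There are independent uniform variables $Z_1,\dots,Z_n$ on $\T$, defined jointly with $W$, such that every sum $X=\sum_{j\le n}\Re(b_jZ_j)$ has the following properties.
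\begin{enumerate}
\item[(a)] $\Ex\bigl(X-\sum_{j\le n}\Re(b_jW_j)\bigr)^2\le(2\pi/N)^2\sum_{j\le n}|b_j|^2$.
\item[(b)] For each real $\xi$ and each integer combination $\lambda$ of ordinates, either $\Ex(W[-\lambda]e^{i\xi X})=0$, or there is $k\in\Z^n$ with $k\cdot\gamma=\lambda$ and
\[
\bigl|\Ex\bigl(W[-\lambda]e^{i\xi X}\bigr)\bigr|\le\prod_{j\le n}\bigl|J_{k_j}(|b_j|\xi)\bigr| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=\lfloor N/2\rfloor$. Let $A_1,\dots,A_n$ be independent of each other and of $W$, with density on $\T$ proportional to the Fej\'er--Korovkin kernel $\bigl|\sum_{\ell=0}^K\sin\frac{\pi(\ell+1)}{K+2}\,z^\ell\bigr|^2$. Then $\Ex A_j=\cos\frac\pi{K+2}$, and $\Ex A_j^\ell=0$ for $|\ell|>K$. Set $Z_j=A_jW_j$ and $Z^k=\prod Z_j^{k_j}$.

The expectation $\Ex(W[-\lambda]Z^k)$ vanishes unless $k\cdot\gamma=\lambda$ and all $|k_j|\le K$. By $N$-independence, at most one $k$ meets these conditions. Taking $\lambda=0$ shows that the $Z_j$ are independent and uniform. The Jacobi--Anger formula expands $e^{i\xi X}$ as an absolutely convergent series in the $Z^k$, with coefficients of modulus $\prod|J_{k_j}(|b_j|\xi)|$, and (b) follows. Part (a) holds because $W_1,\dots,W_n$ are orthonormal and $\Ex|A_j-1|^2\le\pi^2/(K+2)^2$.
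\end{proof}

We use the standard identities $J_{-\ell}^2=J_\ell^2$, $\sum_{\ell\in\Z}J_\ell(x)^2=1$, and $\sum_{\ell\in\Z}\ell^2J_\ell(x)^2=x^2/2$. The product formula gives $0\le J_0(x)\le e^{-x^2/4}$ from $0$ up to the first zero $2.4048\ldots$. The function $J_0$ is negative from there up to $5.52$, and $|J_0|<0.41$ everywhere beyond the first zero. Also $|J_0(x)|\le|x|^{-1/2}$. Finally, $J_\ell(x)^2\le0.34$ for $\ell\ne0$, since $\sup|J_\ell|$ decreases with $\ell\ge0$ \cite{Lan} and $\sup|J_1|<0.582$.

\begin{lemma}\label{bessel}
For real $x$ and $q=\min\{x^2,1\}$, we have $|J_0(x)|\le e^{-q/4}$ and
\[
\sum_{\ell\in\Z}J_\ell(x)^4\le e^{-0.8q},\qquad
\sum_{\ell\in\Z}\ell^2J_\ell(x)^4\le0.17x^2q,\qquad
\sum_{\ell\in\Z}\ell^4J_\ell(x)^4\le\frac{x^4}8 .
\]
\end{lemma}

\begin{proof}
The bound for $J_0$ is immediate. By symmetry $\ell^2J_\ell(x)^2\le x^2/4$, and so $J_\ell(x)^2\le0.34q$ for $\ell\ne0$. These inequalities give the bounds for the last two sums.

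Put $y=J_0(x)^2\le e^{-q/2}$. If $y\le0.34$, the first sum is at most $0.34<e^{-0.8}$. Otherwise we bound it by $y^2+\frac12(1-y)^2$, which increases for $y\ge\frac13$ and is therefore at most
\[
e^{-q}\bigl(1+\tfrac12(e^{q/2}-1)^2\bigr)\le e^{-q}(1+0.22q^2)\le e^{-0.8q}.\qedhere
\]
\end{proof}

\subsection{Approximating the densities}

\begin{proof}[Proof of Theorem~\ref{finite}]
We may suppose that $n$ is large. Put $\ep=n^{-1/2}\log^{3/2}n$. Take $Z_1,\dots,Z_n$ from Lemma~\ref{coupling} with $N=n$, and let the $Z_j$ with $j>n$ be uniform and independent of everything else. Under RH we have $\sum_{\gamma_j\le T}m_j\ll T\log T$ \cite{Mon}, and hence
\begin{equation}\label{tail}
\sum_{j>J}m_j\gamma_j^{-2}\ll\frac{\log^2J}J\qquad(J\ge2).
\end{equation}

The region $\Omega_P$ is an intersection of at most two half-planes $L>c$, where $L$ is one of $\pm u$, $\pm v$, $\pm(v-u)$. For such a half-plane, write $L(\Phi(\omega))=\sum_j\Re(b_j\omega_j)$ and $X=\sum_{j\le n}\Re(b_jZ_j)$. By Lemma~\ref{limit}, it suffices to show that, outside an event of probability $O(\ep)$, both $L(\Phi(Z))-c$ and $L(\Phi(W))-c$ are nonzero and have the sign of $X-c$.

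The density of $X$ is bounded by an absolute constant, since the product of the first three factors of its characteristic function is integrable. The difference $L(\Phi(Z))-X$ is independent of $X$ and has mean square $O(\ep^2)$. This settles the case of $\Phi(Z)$.

Next write $L(\Phi(W))=X+R+\Delta$. Here $R=0$ if $L=\pm(v-u)$, in which case $|b_j|=2/|\rho_j|^2$. Otherwise $|b_j|=2/|\rho_j|$, and we take $R=\sum_{n<j\le n^2}\Re(b_jW_j)$. In both cases \eqref{variance}, \eqref{tail}, and Lemma~\ref{coupling}(a) give $\Ex\Delta^2\ll n^{-2}\log^2n$, so $\Pr(|\Delta|>\ep)\ll\ep$. It remains to bound
\[
\Pr(|X-c|\le|R|+\ep)\le3\,\Ex\frac{R^2+\ep^2}{(X-c)^2+\ep^2}
\ll\ep+\frac1\ep\int_\R e^{-\ep|\xi|}\bigl|\Ex(R^2e^{i\xi X})\bigr|\,d\xi,
\]
where we used $(y^2+\ep^2)^{-1}=(2\ep)^{-1}\int_\R e^{-\ep|\xi|+i\xi y}\,d\xi$. We may assume that $L$ is $\pm u$ or $\pm v$.

Since $\Ex R^2\ll n^{-1}\log^2n$, the range $|\xi|\le\log n$ contributes $O(\ep)$. If $|\xi|>\log n$, then $|b_j\xi|\ge1$ whenever $\gamma_j\le\log n$. For large $n$ there are more than $50\log n$ such indices, all at most $n$. Lemma~\ref{bessel} bounds each corresponding Bessel factor in Lemma~\ref{coupling}(b) by $e^{-0.2}$, so $|\Ex(W[\lambda]e^{i\xi X})|\le n^{-10}$ for every $\lambda$. But $R^2$ is a combination of the $W[\lambda]$ whose coefficients have total modulus $O(\log^4n)$. This range therefore contributes $O(\ep^{-2}n^{-10}\log^4n)=O(\ep)$.
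\end{proof}

\section{Calculation and error analysis}\label{calc}

We now prove Theorem~\ref{RH only}(b). By~\cite{BT} we may apply Lemma~\ref{coupling} with $n=500$ and $N=5\cdot10^5$. In the notation of \eqref{UD}, write
\[
U=X+R+\Delta,\qquad X=\sum_{j\le500}\Re(ir_jZ_j),\qquad R=\sum_{j>500}\Re(ir_jW_j).
\]
The two signs can disagree only if $R$ nearly cancels $X$. We test for this with the function
\[
h(x)=\operatorname{sgn}(x)\max\{1-6|x|,0\}.
\]
With $p(\xi)=1-(6/\xi)\sin(\xi/6)$, integration by parts and Fourier inversion give
\begin{equation}\label{inversion}
h(x)=\frac2\pi\int_0^\infty\frac{p(\xi)}\xi\sin\xi x\,d\xi,\qquad
h(x)^2=\frac{24}\pi\int_0^\infty\frac{p(\xi)}{\xi^2}\cos\xi x\,d\xi\qquad(x\ne0).
\end{equation}
We have $0\le p(\xi)\le\min\{\xi^2/216,\,1.22\}$. Moreover $p(\xi)/\xi$ increases up to $\xi=6\pi$, where it attains its global maximum $1/6\pi<0.0531$.

\subsection{Sums over zeros}

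Note that $r_j\le2/\gamma_j$ and $\gamma_{500}=811.18\ldots$. From \eqref{lehman} with $T=811$ and \eqref{mult},
\begin{equation}\label{tails}
2\sum_{j>500}m_j\gamma_j^{-2}<0.00232,\qquad2\sum_{j>500}m_j\gamma_j^{-8/3}<1.5\cdot10^{-5}.
\end{equation}
Write $\|\cdot\|$ for the root mean square. Combining \eqref{tails} with \eqref{constants}, \eqref{mult}, \eqref{variance}, and Lemma~\ref{coupling}(a) gives
\begin{equation}\label{norms}
\|R\|^2<0.00232,\qquad\|D\|<0.00862,\qquad\|\Delta\|<4\cdot10^{-6},\qquad\sum_{j\le500}r_j^2>0.0877 .
\end{equation}

Define $Q(\xi)=\sum_{j\le500}\min\{r_j^2\xi^2,1\}$, a nondecreasing concave function of $\xi^2$. To the nearest integer, the first ten values of $10^6r_j^2$ are
\[
19971,\ 9041,\ 6389,\ 4319,\ 3686,\ 2830,\ 2388,\ 2130,\ 1735,\ 1614,
\]
and $25r_j<1$ for $j>10$. Together with \eqref{norms}, these give the first five lower bounds in the table
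\begin{equation}\label{Qtable}
\begin{array}{c|ccccccc}
\xi&10&12&15&20&25&50&406\\ \hline
Q(\xi)\ge&7.77&10.4&14.7&22.5&30.9&74&500 .
\end{array}
\end{equation}
For the sixth, exactly $29$ ordinates lie below $100$, all of them below $99$, while \eqref{lehman} and \eqref{tails} give $\sum_{30\le j\le500}\gamma_j^{-2}>0.00456$. The last holds because $406r_{500}>1$.

\subsection{The contribution of the low zeros}

\begin{lemma}\label{main term}
We have $\Ex h(X)^2<0.2055$.
\end{lemma}

\begin{proof}
The characteristic function of $X$ is $\varphi(\xi)=\prod_{j\le500}J_0(r_j\xi)$. For $0\le\xi\le25$ we have $r_1\xi<3.6$, and $r_j\xi<2.4$ when $j\ge2$. So either $\varphi(\xi)\le0$, or every factor lies between $0$ and $e^{-r_j^2\xi^2/4}$. In both cases $\varphi(\xi)\le e^{-0.0877\xi^2/4}$. For $\xi\ge25$, Lemma~\ref{bessel} and \eqref{Qtable} give $|\varphi(\xi)|\le e^{-30.9/4}$.

Since $p\ge0$, the second formula in \eqref{inversion} lets us compare $X$ with a Gaussian of variance $0.0877/2$. With $c=1/(36\cdot0.0877)$, we obtain
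\[
\Ex h(X)^2\le\frac1{3\sqrt{0.0877\pi}}\int_0^1(1-y)^2e^{-cy^2}\,dy+\frac{24\cdot1.22}{25\pi}e^{-30.9/4}.
\]
The integral is at most $\frac13-\frac c{30}+\frac{c^2}{210}$, so the two terms are less than $0.2053$ and $0.0002$.
\end{proof}

\subsection{The interaction with the high zeros}

\begin{lemma}\label{interaction}
For $\xi>0$ we have $|\Ex(Re^{i\xi X})|\le0.00136\,\xi e^{-0.18Q(\xi)}$.
\end{lemma}

\begin{proof}
The variable $R$ is a combination of the $W[\lambda]$, where $\lambda$ runs over the distinct ordinates with $|\lambda|>\gamma_{500}$. An ordinate of multiplicity $m$ has a coefficient of modulus at most $m/|\lambda|=(m/\lambda^2)|\lambda|$. Distinct $\lambda$ give distinct $k$ in Lemma~\ref{coupling}(b). Hence H\"older's inequality and \eqref{tails} yield
\[
|\Ex(Re^{i\xi X})|\le(1.5\cdot10^{-5})^{3/4}\,\Sigma^{1/4},\qquad
\Sigma=\sum_{k\in\Z^{500}}(k\cdot\gamma)^4\prod_{j\le500}J_{k_j}(r_j\xi)^4 .
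\]
Expand $(k\cdot\gamma)^4$; terms containing an odd power of some $k_j$ sum to zero. Put $q_j=\min\{r_j^2\xi^2,1\}$ and $Q=Q(\xi)$. Lemma~\ref{bessel} and $\gamma_jr_j\le2$ give
\begin{align*}
\Sigma&\le\xi^4e^{-0.8Q}\biggl(2\sum_{j\le500}e^{0.8q_j}+3\Bigl(\sum_{j\le500}0.68\,q_je^{0.8q_j}\Bigr)^2\biggr)\\
&\le\xi^4e^{-0.8Q}(1000+2.46Q+6.9Q^2),
\end{align*}
since $e^{0.8q_j}\le1+1.23q_j\le2.23$. For $Q\ge0$, the last polynomial is at most the cubic Taylor polynomial of $1000e^{0.08Q}$. Thus $\Sigma\le1000\xi^4e^{-0.72Q}$. Finally, $(1.5\cdot10^{-5})^{3/4}1000^{1/4}<0.00136$.
\end{proof}

\begin{lemma}\label{cross term}
We have $|\Ex(h(X)R)|<0.00122$.
\end{lemma}

\begin{proof}
Let $h_1$ be the first integral in \eqref{inversion}, truncated at $10^{20}$. Plancherel's theorem gives $\int_\R(h-h_1)^2<2\cdot10^{-20}$. The density of $X$ is less than $200$, because $|\varphi(\xi)|\le\min\{1,(406/|\xi|)^{250}\}$. By the Cauchy--Schwarz inequality and Lemma~\ref{interaction},
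\[
|\Ex(h(X)R)|\le10^{-9}+\frac2\pi\cdot0.00136\,I,\qquad I=\int_0^{10^{20}}p(\xi)e^{-0.18Q(\xi)}\,d\xi .
\]
It suffices to show that $I<1.4$.

On $[0,10]$, concavity gives $Q(\xi)\ge0.0777\xi^2$, so this range contributes at most
\[
\frac{1000}{216}\int_0^1y^2e^{-1.3986y^2}\,dy<0.715 .
\]
If $a<b$ are consecutive nodes in \eqref{Qtable}, with lower bounds $Q_a<Q_b$, then concavity in $\xi^2$ gives
\[
\int_a^bp(\xi)e^{-0.18Q(\xi)}\,d\xi\le\Bigl(\max_{a\le\xi\le b}\frac{p(\xi)}\xi\Bigr)\frac{b^2-a^2}2\cdot\frac{e^{-0.18Q_a}-e^{-0.18Q_b}}{0.18(Q_b-Q_a)} .
\]
This yields the upper bounds
\[
\begin{array}{c|ccccc}
\text{interval}&[10,12]&[12,15]&[15,20]&[20,25]&[25,50]\\ \hline
\max p(\xi)/\xi&0.0455&0.0508&0.0531&0.0531&0.0531\\
\text{integral}&0.197&0.221&0.178&0.054&0.025 .
\end{array}
\]
The range $\xi\ge50$ contributes at most $1.22(356e^{-13.32}+10^{20}e^{-90})<0.001$. Altogether $I<1.391$.
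\end{proof}

\subsection{Result of the calculation}

\begin{proof}[Proof of Theorem~\ref{RH only}(b)]
Let $A$ be the event that the product of the coordinates of $\Phi(W)$ is at most $0$; equivalently, $|U|\le|D|/2$. Almost surely $|h(X)+6X|\ge1$, and
\[
h(X)+6X=(h(X)-6R)+6U-6\Delta .
\]
Therefore $1_A\le|h(X)-6R|+3|D|+6|\Delta|$ almost surely. By \eqref{norms} and Lemmas~\ref{main term} and~\ref{cross term},
\[
\|h(X)-6R\|^2<0.2055+12\cdot0.00122+36\cdot0.00232=0.30366 .
\]
Minkowski's inequality now gives
\[
\sqrt{\Pr(A)}<\sqrt{0.30366}+3\cdot0.00862+24\cdot10^{-6}<0.577<1/\sqrt3 .
\]
Thus the open first and third quadrants together have $\nu$-measure greater than $\frac23$. The symmetry $(u,v)\mapsto(-v,-u)$ of $\nu$ exchanges them, so each has measure greater than $\frac13$. The theorem follows from Lemma~\ref{limit} and the portmanteau theorem.
\end{proof}

\end{document}
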